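\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{definition}{Definition}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{There are only countably many classes of reversible gates on every finite alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are countably many clones on two letters, but continuum many on three. Aaronson, Grier and Schaeffer classified the classes of reversible gates on two letters, with swaps and ancillas free, and asked whether the same explosion occurs in reversible logic. We prove that it does not: on every finite alphabet there are only countably many classes. In fact each class consists of all gates that obey a single conservation law, which compares a fixed number of runs of the gate and takes values in a finitely presented commutative monoid. It follows that membership in any fixed class can be tested in polynomial time, even when the class is not finitely generated. These results come from a chain condition: a descending chain of classes stabilizes if its members conserve the same sums of letter weights. The proof also gives a universality criterion for all finite alphabets. A gate set fails to be universal exactly when it preserves a nontrivial partition, the Cartesian powers of a connected graph, an affine structure, or a nonconstant weight modulo a prime up to a constant shift.
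\end{abstract}

\begin{keyword}
reversible gates, reversible clones, conservation laws, universal gates, Post's lattice
\end{keyword}

\end{frontmatter}

\section{Introduction}

Post \cite{post} determined all closed classes of Boolean functions and found countably many. Yanov and Muchnik \cite{ym} showed that on three letters there are continuum many, so that most of them have no finite description. For the reversible gates of Toffoli and Fredkin \cite{ft,toffoli}, the counterpart of Post's theorem is due to Aaronson, Grier and Schaeffer \cite{ags}. In their model wires can be swapped, and a circuit can use constant ancillas provided that it restores them. They asked whether the number of classes becomes uncountable on larger alphabets.

In this article we show that it never does. Every class, on every finite alphabet, is defined by one finitely presented conservation law (Theorem~\ref{thm:law}).

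In \cite{gu}, Gu constructs a non-binary class that is not finitely generated, and raises the question of uncountability again. His example shows that the classes cannot be counted through finite generating sets. In \cite{jerabek}, Je\v{r}\'abek shows that every class is determined by the weights $w:A^k\to M$ that it conserves, where $A$ is the alphabet, $M$ ranges over commutative monoids and $k$ over all positive integers. This description is infinite, like the description of a clone by all its invariant relations. Our theorem says that one value of $k$, depending on the class, is always enough.

In \cite{bks}, Boykett, Kari and Salo study the laws with $k=1$, that is, conserved sums of letter weights. These laws turn out to have a special place in the lattice of all classes. They produce infinite descending chains, for instance by conservation of the Hamming weight modulo $2,4,8,\dots$. We prove that nothing else does: a descending chain along which these laws stay the same is eventually constant (Theorem~\ref{thm:chain}). Countability follows from this. Constant ancillas are essential here, as the parity sequences of \cite{bks} give continuum many closed sets on two letters if only borrowed bits are allowed.

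We also determine which gate sets are universal (Theorem~\ref{thm:universal}). This is a reversible analogue of Rosenberg's completeness theorem \cite{rosenberg}. The binary case is contained in \cite{ags}. For larger alphabets, Boykett \cite{boykettmax,boykettrel} has studied the maximal closed sets without ancillas, and has obtained restrictions on the maximal ones with borrowed bits or ancillas.

Our general plan comes from the work of Aichinger \cite{aichinger} and of Aichinger, Mayr and McKenzie \cite{amm} on Mal'cev clones: order the inputs lexicographically, record the first place where something changes, and apply Higman's lemma. Their argument uses the freedom to duplicate and discard values, and a reversible circuit can do neither. Most of our work goes into replacing these two operations. We prove that inside a minimal congruence either the gates preserve a graph, or every value can be copied. In the second case the leftover values can be removed by a cancellation argument.

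We begin with terminology and a lemma on chains. We then treat the two kinds of minimal congruences separately, and combine the results by induction on the size of the alphabet. The universality criterion comes last.

\section{Background}

Let $A$ be a set of $q$ letters. A \emph{gate} of arity $n$ is an element $f$ of $B_n(A)=\Sym(A^n)$, and $f_1,\dots,f_n$ are its components. We write $f\oplus g$ for parallel application, and compose from right to left. For a word $z$, the vector $\#z\in\Z^A$ counts its letters.

\begin{definition}
A \emph{class} is a set $C$ of gates that contains all wire permutations, is closed under $\oplus$ and under composition of gates of equal arity, and satisfies the \emph{ancilla rule}: if $g\in C$ and there is a word $a$ with $g(x,a)=(f(x),a)$ for all $x$, then $f\in C$.
\end{definition}

Since $B_n(A)$ is finite, classes are closed under inverses. Hence
\[ L(C)=\{\#g(z)-\#z \mid g\in C,\ z \mbox{ an input of } g\} \]
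is a subgroup of $\Z^A$. It records which sums of letter weights $C$ conserves.

A \emph{signal} on a finite nonempty set $X$ is a function $X\to A$, and a \emph{state} is a tuple of signals. We think of $X$ as a set of runs of a circuit and of a signal as the content of one wire. Letters and words are identified with constant signals and states. A gate $g$ maps the state $s$ to $g\circ s$. We write $s\sim_C t$ if $g\circ(s,a)=(t,a)$ for some $g\in C$ and some word $a$. This relation ignores the order of the signals, so we also write states as sums of signals. Then $\sim_C$ is a congruence of the free commutative monoid on $A^X$, and constants can be cancelled in it.

A gate $f\in B_n(A)$ is itself a state on $A^n$. Write $e=(e_1,\dots,e_n)$ for the identity gate, seen as a state. Then $f\in C$ if and only if $f\sim_C e$.

\begin{definition}
A \emph{conservation law of order $k$} is a map $w$ from $A^k$ to a commutative monoid, such that $w(c,\dots,c)$ is cancellable for each $c\in A$. A gate $f\in B_n(A)$ \emph{obeys} $w$ if for all $x^1,\dots,x^k\in A^n$,
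\[ \sum_{i=1}^n w\big(f_i(x^1),\dots,f_i(x^k)\big)=\sum_{i=1}^n w\big(x^1_i,\dots,x^k_i\big). \]
\end{definition}

These are the weights of \cite{jerabek}. The gates that obey a law form a class. Given a class $C$, the map that sends a signal on $\{1,\dots,k\}$ to its $\sim_C$-class is a law of order $k$. Let $C^{(k)}$ be the class that it defines. Thus $f\in C^{(k)}$ if and only if $f\circ s\sim_C s$ for all states $s$ of matching length on a $k$-element set.

\begin{lemma}\label{lem:approx}
The classes $C^{(1)}\supseteq C^{(2)}\supseteq\cdots$ have intersection $C$, and $L(C^{(k)})=L(C)$ for all $k$.
\end{lemma}

\begin{proof}
The inclusions follow by repeating a run, and clearly $C\subseteq C^{(k)}$. If $f\in C^{(k)}$ has arity $n$ and $k=q^n$, take $s=e$ to get $f\in C$. If $f\in C^{(1)}$, then $f(z)\sim_C z$ for every input $z$, so $\#f(z)-\#z\in L(C)$.
\qed
\end{proof}

We use two classical results. \emph{R\'edei's theorem} \cite{redei} states that every congruence of a finitely generated commutative monoid is finitely generated. Equivalently, ascending chains of such congruences stabilize. \emph{Higman's lemma} \cite{higman} states that in every infinite sequence of words over a finite alphabet, some word is obtained from a later one by deleting zero or more letters.

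\section{Chain Lemma}

Fix a finite alphabet and a finite set of labels. A \emph{pattern} is a word together with a label and at most two marked positions. A set of patterns is \emph{hereditary} if it is closed under deleting unmarked letters.

\begin{lemma}[Chain Lemma]\label{lem:chain}
Every descending chain $\Sigma_1\supseteq\Sigma_2\supseteq\cdots$ of hereditary sets of patterns is eventually constant.
\end{lemma}

\begin{proof}
Otherwise there are patterns $p_k\in\Sigma_k\setminus\Sigma_{k+1}$ for infinitely many $k$. We may assume that they have the same label and the same sequence of marked letters. Treat marked letters as new letters. By Higman's lemma some $p_k$ is obtained from some $p_l$ with $l>k$ by deleting letters, and these must be unmarked. As $p_l\in\Sigma_{k+1}$, we get $p_k\in\Sigma_{k+1}$, a contradiction.
\qed
\end{proof}

We will apply this to one layer of the alphabet at a time, in the spirit of \cite{hm}. A \emph{congruence} of a class $C$ is an equivalence relation $\beta$ on $A$ such that $z\equiv z'$ implies $g(z)\equiv g(z')$ for all $g\in C$. Here and below, $\equiv$ means that the words are $\beta$-related in every position. We call the equivalence classes of letters \emph{cells}, and those of words \emph{blocks}. A \emph{proper pair} is a pair of distinct letters in one cell. The intersection of two congruences is a congruence. We call $\beta$ \emph{minimal} if it is minimal among the congruences other than equality.

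Each $g\in C$ induces a gate $\bar g$ on $\bar A=A/\beta$. The gates obtained from the $\bar g$ by one use of the ancilla rule form a class $C/\beta$, and $L(C/\beta)$ is the image of $L(C)$ in $\Z^{\bar A}$.

\begin{definition}
A descending chain of classes $C_1\supseteq C_2\supseteq\cdots$ is \emph{standard} with respect to $\beta$ if $\beta$ is a minimal congruence of every $C_k$, and both $C_k/\beta$ and $L(C_k)$ are independent of $k$.
\end{definition}

Our aim is to show that standard chains stabilize. For states on $X$ and a subset $Z\subseteq X$, write $s\sim_C^Z t$ if there are $g\in C$ and a word $a$ such that $g(s(y),a)\equiv(t(y),a)$ for all $y\in X$, with equality for $y\in Z$. This is again a monoid congruence in which constants can be cancelled. If $D\supseteq C$ are members of a standard chain, then $D/\beta=C/\beta$ gives
\begin{equation}\label{eq:start}
f\sim_C^{\emptyset}e\qquad\mbox{for all } f\in D.
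\end{equation}

A \emph{vertical circuit} of $C$ with $n$ inputs is a pair $(g,a)$ with $g\in C$ and $g(y,a)\equiv(y,a)$ for all $y\in A^n$. Its first $n$ wires are the \emph{data wires} and the rest are the \emph{ancillas}. Being vertical depends only on the block of $a$. By (\ref{eq:start}), for every $f\in D$ there are $h\in C$ and $a$ such that $(h\circ(f\oplus\id),a)$ is a vertical circuit of $D$.

We order $A^n$ and $\bar A^n$ lexicographically. Heredity will always come from the following operation. Given a word $x$ and a position $l$, to \emph{freeze} wire $l$ is to treat it as an ancilla with the value $x_l$. This keeps a circuit vertical. If $x^-$ is $x$ with position $l$ deleted, then inserting $x_l$ at position $l$ maps $x^-$ to $x$, and maps the words below $x^-$ to words below $x$.

\begin{definition}
A proper pair $(c,d)$ is \emph{rigid} for $C$ if $g(c,a)$ and $g(d,a)$ differ in exactly one position, for all $g\in C$ and all words $a$ of matching length. A minimal congruence is \emph{rigid} if it has a rigid pair, and \emph{expanding} otherwise.
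\end{definition}

\section{Rigid congruences}

In the $n$th \emph{Cartesian power} of a graph on $A$, two words are adjacent if they differ in one position and are adjacent there.

\begin{lemma}\label{lem:graph}
Let $\beta$ be a rigid minimal congruence of $C$. There is a graph on $A$ whose connected components are the cells, such that every gate of $C$ is an automorphism of the corresponding Cartesian power.
\end{lemma}

\begin{proof}
Take the rigid pairs as edges. If $(c,d)$ is rigid, then the pair in which $g(c,a)$ and $g(d,a)$ differ is also rigid, because a further gate can be applied to it with new ancillas. So gates are automorphisms of the Cartesian powers. Being in the same component is therefore a congruence. It is contained in $\beta$ and is not equality, so it is $\beta$.
\qed
\end{proof}

Each block is now a connected graph, and distance in it is the sum of the distances in the coordinates. As in \cite{djokovic}, an ordered edge $(u,v)$ of a block defines the \emph{half-space} of all words in the block that are closer to $u$ than to $v$. If $u$ and $v$ differ at $i$, this set is $\{z\mid z_i\in W\}$, where $W$ is the half-space of the cell defined by $(u_i,v_i)$. Since $W$ is a nonempty proper subset of the cell, the set determines $i$ and $W$. We call it the half-space $(i,W)$ \emph{of wire $i$}. A wire has at most $\rho=2^q$ half-spaces.

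A gate of $C$ that preserves a block permutes its half-spaces. If it fixes all of them, it is the identity on the block. Indeed, two distinct words are separated by the half-space of the first edge of a shortest path between them.

The number of ancillas is unbounded, and the next lemma deals with this.

\begin{lemma}\label{lem:support}
Consider wires of finitely many sorts, with infinitely many wires of each sort. Suppose that each wire carries a copy of a set of at most $\rho$ points that depends only on its sort. Let $G$ be a group of finitely supported permutations of all the points, normalized by the swaps of wires of equal sort. Then $G$ is generated by elements that move points on at most $\rho+2$ wires of each sort.
\end{lemma}

\begin{proof}
Let $U$ be the set of wires on which $g\in G$ moves a point, and suppose that $U$ has more than $\rho+2$ wires of some sort. Let $i$ be one of them. The images of its points lie on a set $V\subseteq U$ of at most $\rho$ wires. Choose wires $l\in U\setminus(V\cup\{i\})$ and $j\notin U$ of the same sort as $i$, and put
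\[ h=g\,(i\;j)\,g^{-1}(i\;j)\in G. \]
The factor $(i\;j)g^{-1}(i\;j)$ fixes the points of wire $i$, so $h$ agrees with $g$ on them. The factor $g(i\;j)g^{-1}$ is supported on $V\cup\{j\}$, so $h$ is supported on $V\cup\{i,j\}$. Hence $h'=(j\;l)h(j\;l)\in G$ agrees with $g$ on wire $i$ and is supported on $V\cup\{i,l\}\subseteq U$. Now $h'^{-1}g$ is supported on $U\setminus\{i\}$, and we conclude by induction on $|U|$.
\qed
\end{proof}

\begin{lemma}\label{lem:rigid}
A standard chain is eventually constant if $\beta$ is rigid for one of its members.
\end{lemma}

\begin{proof}
Discard the earlier members, so that all members preserve the graph of Lemma~\ref{lem:graph}. Fix an infinite supply of ancilla wires for each cell, and let gates act trivially on the wires that they do not use. For a member $C$ and $\bar x\in\bar A^n$, let $H_{\bar x}(C)$ be the group of vertical circuits $(g,a)$ of $C$ such that $g$ is the identity on the whole block $(\bar y,\bar a)$ for every $\bar y<\bar x$. We do not distinguish circuits that differ only in the choice of $a$ within its block.

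This group acts on the half-spaces of the block $(\bar x,\bar a)$. Order the half-spaces $(i,W)$ of the data wires first by $i$ and then by a fixed order on the sets $W$. Let $G_{\bar x}(C)$ be the group induced on the half-spaces of the ancillas by those elements that fix all half-spaces of the data wires. It is normalized by the swaps of ancillas belonging to the same cell. Associate with $C$ the following patterns.
\begin{enumerate}
\item[(a)] The word $\bar x$ with marks $i,j$ and label $(W,W')$, if some element of $H_{\bar x}(C)$ fixes all half-spaces before $(i,W)$ and maps $(i,W)$ to $(j,W')$. Here $i$ is a data wire. If $j$ is an ancilla, we omit its mark and record this in the label.
\item[(b)] The word $\bar x$ with label $\pi$, if $\pi\in G_{\bar x}(C)$ is supported on the first $\rho+2$ ancillas of each cell.
\end{enumerate}
Freezing an unmarked wire shows that both sets are hereditary. In (b) the frozen wire has all its half-spaces fixed, so $\pi$ does not change. By the Chain Lemma, all sufficiently late members $D\supseteq C$ have the same patterns. By Lemma~\ref{lem:support}, they also satisfy $G_{\bar x}(D)=G_{\bar x}(C)$ for all $\bar x$.

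Let $f\in D$ have arity $n$, and take a vertical circuit $g=h\circ(f\oplus\id)$ with $h\in C$. We go through the words $\bar x\in\bar A^n$ in order, assuming inductively that $g\in H_{\bar x}(D)$. Suppose that $g$ moves a half-space of a data wire, and let $(i,W)$ be the first one. By (a), some $h'\in H_{\bar x}(C)$ agrees with $g$ on all half-spaces up to and including $(i,W)$, after we rename the ancillas of $h'$ if necessary. Replace $g$ by $h'^{-1}g$ and repeat. When all half-spaces of the data wires are fixed, one more such replacement fixes those of the ancillas, since $G_{\bar x}(D)=G_{\bar x}(C)$. Now $g$ is also the identity on the block $(\bar x,\bar a)$.

At the end $g$ fixes every $(y,a)$, and it still has the form $h\circ(f\oplus\id)$ with $h\in C$. Thus $f\sim_C e$, and $D=C$.
\qed
\end{proof}

\section{Copying and cancellation}\label{sec:copy}

In this section $C$ is a fixed class and $\beta$ is an expanding minimal congruence of $C$. For every proper pair $(c,d)$ and every $m$, there are $g\in C$ and $a$ such that $g(c,a)$ and $g(d,a)$ differ in at least $m$ positions. To see this, repeatedly split one of the differences using new ancillas. We refer to this as \emph{expanding} the pair.

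A signal is \emph{flat} if its values lie in one cell. Gates of $C$ map states of flat signals to states of flat signals. A set $S$ of signals is \emph{closed} if it contains the constants and gates of $C$ map states over $S$ to states over $S$. The closure of a set consists of the outputs of gates of $C$ on states made of its members and constants, with repetitions allowed. Restricting a closed set to a subset of its domain gives a closed set.

When a point $x$ of the domain is understood, $\varphi[b]$ denotes the signal $\varphi$ with its value at $x$ replaced by $b$. We define $s[z]$ in the same way for a state $s$ and a word $z$. We call $x$ \emph{free} in $S$ if two members of $S$ agree outside $x$ and their values at $x$ form a proper pair.

\subsection{Flat signals}

The first lemma derives a structural property from a counting invariant. The idea is related to the rectangularity arguments of \cite{bd}. That counting produces new invariants of reversible gates is part of the theory in \cite{jerabek}.

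\begin{lemma}\label{lem:free}
If $x$ is free in a closed set $S$, then $\varphi[b]\in S$ for all $\varphi\in S$ and all $b\equiv\varphi(x)$.
\end{lemma}

\begin{proof}
Let $Y$ be the domain without $x$. For a letter $c$, the set $S_c=\{\varphi|_Y \mid \varphi\in S,\ \varphi(x)=c\}$ is nonempty. For a word $z$ put $S_z=\prod_i S_{z_i}$. Each $g\in C$ maps $S_z$ bijectively onto $S_{g(z)}$, so it preserves the quantity
\[ \kappa(z,z')=\frac{|S_z\cap S_{z'}|^2}{|S_z|\,|S_{z'}|}=\prod_i\kappa(z_i,z'_i). \]
We have $0\le\kappa(c,d)\le1$, and $\kappa(c,d)=1$ exactly when $S_c=S_d$. Thus the relation $S_c=S_d$ is a congruence.

By assumption $\kappa(c,d)>0$ for some proper pair. Expanding this pair writes $\kappa(c,d)$ as a product of arbitrarily many values of $\kappa$ on proper pairs, so some proper pair has $\kappa=1$. By minimality of $\beta$, we get $S_c=S_d$ whenever $c\equiv d$.
\qed
\end{proof}

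\begin{lemma}[Copying Lemma]\label{lem:copy}
For every flat signal $\varphi$ there are $g\in C$ and a word $a$ such that $g\circ(\varphi,a)$ contains $\varphi$ at least twice.
\end{lemma}

\begin{proof}
Call the states $g\circ(\varphi,a)$ \emph{reachable}. They consist of flat signals. Call a set $S$ of signals \emph{plentiful} if for each $m$ some reachable state contains every member of $S$ at least $m$ times. Let $S$ be a maximal plentiful set. It is closed, since we can add constants and apply gates to surplus copies. We show that $\varphi\in S$.

Suppose not. Then every reachable state contains a signal outside $S$, because $C$ is closed under inverses. So there is one signal $\chi\notin S$ that occurs together with $m$ copies of each member of $S$, for arbitrarily large $m$. Order the domain, and let $Z=Y\cup\{x\}$ be the shortest initial segment with $\chi|_Z\notin S|_Z$, where $x$ is its last point. The set $Y$ is nonempty, as $S$ contains the constants. Choose $\psi\in S$ agreeing with $\chi$ on $Y$. By flatness, $(\chi(x),\psi(x))$ is a proper pair. By Lemma~\ref{lem:free}, $x$ is not free in $S|_Z$.

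Let $h$ and $b$ expand this pair. The state $h\circ(\psi,b)$ is over $S$. The state $h\circ(\chi,b)$ agrees with it on $Y$, and differs from it at $x$ on as many wires as we like. Since $x$ is not free, the signals on those wires are outside $S$. So we can reach arbitrarily many signals outside $S$ while keeping arbitrarily many copies of each member of $S$. As there are finitely many signals, this contradicts maximality.
\qed
\end{proof}

\begin{corollary}\label{cor:convert}
If $(c,d)$ is a proper pair and $c'\equiv d'$, there are $g\in C$ and $a$ with $g_1(c,a)=c'$ and $g_1(d,a)=d'$.
\end{corollary}

\begin{proof}
View $(c,d)$ as a signal on two points. Its closure contains $(c,c)$, so the second point is free. The closure contains $(c',c')$, and hence also $(c',d')$. By the Copying Lemma, every member of the closure can be produced from a single copy of $(c,d)$.
\qed
\end{proof}

Let $R$ be the closure of the set of flat signals on $\{0,1\}^2$ that depend on only one coordinate. Its members are called \emph{rectangles}. They have the form $r_{\varepsilon\eta}=g_j(u^\varepsilon,v^\eta)$, where $g\in C$, $u^0\equiv u^1$ and $v^0\equiv v^1$. In the restriction of $R$ to $\{00,01,10\}$, the points $01$ and $10$ are free. Hence, by Lemma~\ref{lem:free}, the values $r_{00},r_{01},r_{10}$ of a rectangle can be any three letters of a cell.

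For a closed set $S$ of flat signals, let $K(S)$ be the abelian group generated by $S$, subject to the relations $s=g\circ s$ for all states $s$ over $S$ and all $g\in C$. Put $N=q!\,(2^q)!$. The last step of the next proof adapts the polynomial argument that rules out mod-shifters in \cite{ags}.

\begin{lemma}\label{lem:torsion}
Let $x$ be free in a closed set $S$ of flat signals. Let $\lambda$ be an integer combination of differences $\varphi[b']-\varphi[b]$ with $\varphi\in S$ and $b\equiv b'\equiv\varphi(x)$. Let $\lambda(x)\in\Z^A$ be the same combination of the vectors $\#b'-\#b$. If $\lambda(x)\in L(C)$, then $N\lambda=0$ in $K(S)$.
\end{lemma}

\begin{proof}
Let $\varphi,\psi\in S$ take values in the same cell $B$, and put $\omega(b)=\varphi[b]-\psi[b]\in K(S)$ for $b\in B$. We claim that every rectangle $r$ with values in $B$ satisfies
\begin{equation}\label{eq:rect}
\omega(r_{00})+\omega(r_{11})=\omega(r_{01})+\omega(r_{10}).
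\end{equation}
Write $r_{\varepsilon\eta}=g_j(u^\varepsilon,v^\eta)$. Let $t$ and $t'$ be the constant state $g(u^0,v^0)$ with its $j$th signal replaced by $\varphi$ and by $\psi$, respectively. For $z\equiv(u^0,v^0)$ we have
\[ \omega(g_j(z))=t[g(z)]-t'[g(z)]=(g^{-1}\circ t)[z]-(g^{-1}\circ t')[z]. \]
The right side is a sum of terms that each depend on one letter of $z$. This proves (\ref{eq:rect}).

Fix a letter $o\in B$. By (\ref{eq:rect}), the set $\{\omega(b)-\omega(o)\mid b\in B\}$ is closed under addition, so it is a subgroup of order at most $q$. Therefore $q!\,(\varphi[b']-\varphi[b])$ does not depend on $\varphi$. Define $w(b)=q!\,(o[b]-o)$, do this in every cell, and extend $w$ linearly to $\Z^A$. Then $q!\,\lambda=w(\lambda(x))$. Call this element $\mu$.

Write $\lambda(x)=\#g(z)-\#z$ with $g\in C$. The entries of $\lambda(x)$ sum to zero on each cell, so after permuting the outputs we may assume $g(z)\equiv z$. Then $g$ permutes the block of $z$. For each $z'$ in this block,
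\begin{equation}\label{eq:shift}
z[z']-z=g(z)[g(z')]-g(z)\qquad\mbox{in }K(S).
\end{equation}
Multiplying by $q!$ gives $w(\#g(z'))=w(\#z')+\mu$.

Now work in the complex group algebra of $K(S)$, with basis elements $\tau^\alpha$ for $\alpha\in K(S)$. For a cell $B$ put $p_B=\sum_{b\in B}\tau^{w(b)}$. Summing $\tau^{w(\#z')}$ over the block gives $(\tau^\mu-1)\prod_i p_{B_i}=0$, where $B_i$ is the cell of $z_i$. Let $p$ be the product of the $p_B$ over all cells. Then $(\tau^\mu-1)p$ is nilpotent. The complex group algebra of a finitely generated abelian group has no nonzero nilpotents, so $\tau^\mu p=p$. The support of $p$ is nonempty, has at most $\prod_B|B|\le2^q$ elements, and is invariant under adding $\mu$. So $\mu$ has order at most $2^q$.
\qed
\end{proof}

\subsection{Signals computed from the input}

Let $F_n=F_n(C)$ be the set of flat signals on $A^n$ that occur in some state $g\circ(e,a)$ with $g\in C$. Let $u$ be the sum of all members of $F_n$.

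\begin{lemma}\label{lem:rich}
The set $F_n$ is closed. For every $m$ there are a word $c$ and a state $r$ over $F_n$ with $e+c\sim_C e+mu+r$.
\end{lemma}

\begin{proof}
We compute, copy and uncompute, as in \cite{bennett}. If $\varphi\in F_n$ occurs in $g\circ(e,a)$, apply the Copying Lemma to it with new ancillas, leave one copy on the original wire, and apply $g^{-1}$. This restores $(e,a)$. The new wires carry $\varphi$ and other flat signals, which belong to $F_n$ by definition. Repeating this proves the second claim. Any state over $F_n$ can thus be produced from $e$ and then fed to a gate, which proves the first.
\qed
\end{proof}

For nonempty $Z\subseteq A^n$, let $Q^Z(C)$ be the monoid of states on $A^n$ modulo $\sim_C^Z$, with the members of $F_n$ made invertible. Two states $s,t$ are equal in $Q^Z(C)$ exactly when $s+mu\sim_C^Z t+mu$ for some $m$. The image of a flat signal in $Q^Z(C)$ depends only on its restriction to $Z$. So there is a natural homomorphism from $K(F_n|_Z)$ to the group of units of $Q^Z(C)$.

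\begin{lemma}[Cancellation Lemma]\label{lem:cancel}
Let $f\in B_n(A)$ satisfy $\varphi\circ f\in F_n$ for all $\varphi\in F_n$. If $f=e$ in $Q^Z(C)$, then $f\sim_C^Z e$.
\end{lemma}

\begin{proof}
The congruences $\{(s,t)\mid s+mu\sim_C^Z t+mu\}$ increase with $m$. By R\'edei's theorem, we can fix one $m$ that witnesses all equalities between states in $Q^Z(C)$. Take $c$ and $r$ from Lemma~\ref{lem:rich}. Precomposition with $f$ permutes $F_n$, so
\[ e+c\sim_C e+mu+r,\qquad f+c\sim_C f+mu+r\circ f. \]
The left sides are equal in $Q^Z(C)$ and $u$ is invertible there, so $e+r=f+r\circ f$ in $Q^Z(C)$. By the choice of $m$, the right sides are related by $\sim_C^Z$. Hence $e+c\sim_C^Z f+c$, and we cancel the constants.
\qed
\end{proof}

We say that $C$ \emph{reads} a proper pair $(c,d)$ if $\varphi(c)\neq\varphi(d)$ for some $\varphi\in F_1$. We say that $C$ \emph{overwrites} it if some vertical circuit $(g,a)$ with one input has $g_1(c,a)=g_1(d,a')$ for some $a'\equiv a$.

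\begin{lemma}\label{lem:readwrite}
The class $C$ reads all proper pairs or none, and overwrites all proper pairs or none. If it reads none or overwrites none, then for every vertical circuit $(g,a)$ with $n$ inputs, the map $y\mapsto(g_1(y,a),\dots,g_n(y,a))$ acts on each block by permuting the cell in each coordinate separately.
\end{lemma}

\begin{proof}
For reading, the first claim follows from Corollary~\ref{cor:convert}. Suppose that $(g,a)$ overwrites $(c,d)$, and let $(c',d')$ be another proper pair. By the same corollary there are $h\in C$ and $b$ with $h(c,b)=(c',v)$ and $h(d,b)=(d',v')$, where $v\equiv v'$. Apply $h^{-1}$, then $g$ on the first wire and its own ancillas, and then $h$. With the ancilla word $(v,a)$ this is a vertical circuit. Its first output is the same on $(c',v,a)$ and on $(d',v',a')$.

Now let $(g,a)$ be vertical with $n$ inputs, and freeze all data wires except $i$. Every output other than the $i$th becomes a member of $F_1$. If $C$ reads no pair, then changing $y_i$ within its cell changes none of these outputs. By injectivity it must change the $i$th output. As this holds for all $i$, the claim follows.

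If $C$ overwrites no pair, then $g_i(z)=g_i(z')$ implies $z_i=z'_i$ for all $z,z'$ in the block of $(y,a)$. So on this block $z_i$ is a function of $g_i(z)$. This function maps the finite cell onto itself, and is therefore a bijection.
\qed
\end{proof}

\section{Expanding congruences}

In this section we prove the following counterpart of Lemma~\ref{lem:rigid}.

\begin{lemma}\label{lem:expanding}
A standard chain is eventually constant if $\beta$ is expanding for all of its members.
\end{lemma}

Let $L$ be the common group $L(C_k)$. We may discard finitely many members whenever we wish. In particular, we assume that all members read the same pairs and overwrite the same pairs. For $x\in A^n$ write $Y=\{y\mid y<x\}$ and $Z=Y\cup\{x\}$. An \emph{$x$-circuit} is a vertical circuit $(g,a)$ with $g(y,a)=(y,a)$ for all $y\in Y$. Its \emph{outcome} is the word $x'\in A^n$ with $g(x,a)=(x',a')$.

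We first stabilize three kinds of data, and then show that they determine the class. Throughout, $D\supseteq C$ are members of the chain.

\medskip\noindent
{\bf (a) Flat signals}.
Call the word $x$ \emph{free} for $C$ if it is free in $F_n(C)|_Z$. Freezing a wire shows that the free words form a hereditary set. By the Chain Lemma we may assume that all members have the same free words.

Then $F_n(C)=F_n(D)$ for all $n$. Indeed, given $\varphi\in F_n(D)$, choose $\psi\in F_n(C)$ with values in the same cell that agrees with $\varphi$ on an initial segment of maximal length. If they first differ at $x$, then $x$ is free for $D$ and hence for $C$. Lemma~\ref{lem:free} now gives a better $\psi$, a contradiction. We write $F_n$ for the common set. Note that $\varphi\circ f\in F_n$ whenever $\varphi\in F_n$ and $f\in D$ has arity $n$.

\medskip\noindent
{\bf (b) Outcomes}.
Suppose for this step that the members read no pair or overwrite no pair. Associate with $C$ the word $x$ with mark $i$ and label $c$ if some $x$-circuit of $C$ has an outcome that begins with $x_1\cdots x_{i-1}c$. Freezing an unmarked wire shows that these patterns form a hereditary set, so we may assume that they are the same for all members.

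Then the $x$-circuits of $C$ and of $D$ have the same outcomes. To see this, compose $x$-circuits using separate ancillas. By Lemma~\ref{lem:readwrite}, the maps that they induce on the block of $x$ form groups $G(C)\le G(D)$ of coordinatewise permutations. Let $\sigma\in G(D)$, and let $i$ be the first position where $\sigma(x)$ differs from $x$. For some $\sigma'\in G(C)$, the words $\sigma'(x)$ and $\sigma(x)$ agree in positions $1,\dots,i$. Then $\sigma'^{-1}\sigma(x)$ agrees with $x$ in these positions. Repeating this shows that $\sigma(x)$ is in the $G(C)$-orbit of $x$.

\medskip\noindent
{\bf (c) Changes at a free word}.
Let $E$ be the free abelian group on the finitely many triples $(\varphi,b,b')$, where $\varphi\in F_1$ and $b,b'$ lie in the cell of the values of $\varphi$. Let $E_0$ be the subgroup generated by the triples with constant $\varphi$. Define $\nu:E\to\Z^A$ by $\nu(\varphi,b,b')=\#b'-\#b$, and put $E_L=E_0\cap\nu^{-1}(L)$. Note that $\nu(E_0)=\nu(E)$.

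Let $x\in A^n$ be free. A tuple $\xi=(\xi_1,\dots,\xi_n,\xi_0)\in E^n\oplus E_0$ defines a unit $\lambda(\xi)$ of $Q^Z(C)$, additively, as follows. A triple in component $i\ge1$ contributes $(\varphi\circ e_i)[b']-(\varphi\circ e_i)[b]$, and a triple in component $0$ contributes $\varphi[b']-\varphi[b]$. Define the group
\[ \Lambda_x(C)=\{\xi\mid e+\lambda(\xi)=e\mbox{ in }Q^Z(C)\}. \]
Write $\nu(\xi)=\sum_i\nu(\xi_i)$. Evaluation at $x$ and Lemma~\ref{lem:torsion} give, respectively,
\begin{equation}\label{eq:squeeze}
\xi\in\Lambda_x(C)\ \Rightarrow\ \nu(\xi)\in L,\qquad\qquad
\nu(\xi)\in L\ \Rightarrow\ N\xi\in\Lambda_x(C).
\end{equation}

For every free $x$ and every $\xi\in\Lambda_x(C)$, associate with $C$ the following patterns.
\begin{enumerate}
\item[(i)] If $\xi_1=\dots=\xi_{i-1}=0$, where $1\le i\le n$: the word $x$ with mark $i$ and label $\xi_i+NE$.
\item[(ii)] If $\xi_1=\dots=\xi_n=0$: the word $x$ with label $\xi_0+NE_L$.
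\end{enumerate}
In (ii) we have $\xi_0\in E_L$ by (\ref{eq:squeeze}). So the labels lie in the finite sets $E/NE$ and $E_L/NE_L$, which do not depend on the member of the chain.

These patterns form a hereditary set. Indeed, freeze an unmarked wire $l$, and let $Z^-$ be the initial segment that ends at the free word $x^-$. Substituting $x_l$ for the $l$th variable maps $F_n$ into $F_{n-1}$ and induces a homomorphism $Q^Z(C)\to Q^{Z^-}(C)$. It maps $e$ to the identity state on $A^{n-1}$ plus an invertible constant. It maps $\lambda(\xi)$ to $\lambda(\xi^-)$, where $\xi^-$ is obtained by deleting component $l$ and moving each of its triples $(\varphi,b,b')$ to component $0$ as $(\varphi(x_l),b,b')$. Hence $\xi^-\in\Lambda_{x^-}(C)$, and $\xi^-$ gives the same label as $\xi$ in both (i) and (ii). So we may assume that all members have the same patterns.

Then $\Lambda_x(C)=\Lambda_x(D)$ for all free $x$. One inclusion is clear. Let $\xi\in\Lambda_x(D)$ have $\xi_1=\dots=\xi_{i-1}=0$. By (i), we can subtract an element of $\Lambda_x(C)$ so that these components stay zero and $\xi_i=N\zeta$ for some $\zeta\in E$. Choose $\zeta_0\in E_0$ with $\nu(\zeta_0)=-\nu(\zeta)$. By (\ref{eq:squeeze}), the tuple with $N\zeta$ in component $i$, $N\zeta_0$ in component $0$ and zeros elsewhere is in $\Lambda_x(C)$. Subtracting it makes $\xi_i=0$. Eventually only $\xi_0$ is left. By (ii) we may assume $\xi_0\in NE_L$, and then $\xi\in\Lambda_x(C)$ by (\ref{eq:squeeze}).

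\medskip\noindent
{\bf (d) Comparing the classes}.
Let $f\in D$ have arity $n$. We prove that $f\sim_C^Z e$ for every initial segment $Z$ of $A^n$. For the empty segment this is (\ref{eq:start}), and for $Z=A^n$ it says that $f\in C$.

Let $Z=Y\cup\{x\}$ as above, and let $h\in C$ and $a$ witness $f\sim_C^Y e$. Put $g=h\circ(f\oplus\id)$. Then $(g,a)$ is an $x$-circuit of $D$. With $g(x,a)=(x',a')$, we have
\begin{equation}\label{eq:step}
f+a\ \sim_C^Z\ e[x']+a[a']\ \sim_D^Z\ e+a.
\end{equation}

Suppose first that $x$ is not free. Each ancilla output of an $x$-circuit belongs to $F_n$ and agrees with its initial value on $Y$, so it also agrees with it at $x$. In particular $a'=a$. If the members read no pair, then by (b) some $x$-circuit of $C$ has outcome $x'$. That circuit also restores its ancillas at $x$, so $e[x']\sim_C^Z e$. If the members read all pairs, then $x'=x$. For otherwise some $\varphi\in F_1$ separates $x_i$ from $x'_i$ for some $i$, and the signals $\varphi\circ e_i$ and $y\mapsto\varphi(g_i(y,a))$ show that $x$ is free. In both cases (\ref{eq:step}) gives $f\sim_C^Z e$.

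Suppose now that $x$ is free. We claim that
\begin{equation}\label{eq:flatten}
e[x']=e+\lambda(\xi')\quad\mbox{in }Q^Z(C),\mbox{ for some }\xi'\in E^n\oplus E_0.
\end{equation}
If the members overwrite no pair, then by (b) an $x$-circuit of $C$ gives $e+b\sim_C^Z e[x']+b[b']$ for some words $b\equiv b'$. This proves (\ref{eq:flatten}). Otherwise, for each $i$ with $x_i\ne x'_i$, take a vertical circuit $(k,b)$ of $C$ with one input such that $k_1(x_i,b)=k_1(x'_i,b')$ and $b'\equiv b$. Then
\[ k\circ(e_i,b)=(\chi,t),\qquad k\circ(e_i[x'_i],b[b'])=(\chi,t[b'']) \]
for the same signal $\chi$, a word $b''\equiv b$, and a state $t$ whose signals have the form $\varphi\circ e_i$ with $\varphi\in F_1$. Hence, in $Q^Z(C)$,
\[ e_i[x'_i]=e_i+(t[b'']-t)-(b[b']-b). \]
Summing over $i$ proves (\ref{eq:flatten}).

By (\ref{eq:flatten}) there is $\xi$ with $e[x']+a[a']=e+a+\lambda(\xi)$ in $Q^Z(C)$, and hence also in $Q^Z(D)$. The second relation in (\ref{eq:step}) shows that $\xi\in\Lambda_x(D)$. By (c), $\xi\in\Lambda_x(C)$. The first relation in (\ref{eq:step}) now gives $f=e$ in $Q^Z(C)$, and the Cancellation Lemma gives $f\sim_C^Z e$.

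Thus $D=C$, and Lemma~\ref{lem:expanding} is proved.

\section{Finite descriptions of classes}

\begin{theorem}\label{thm:chain}
Let $C_1\supseteq C_2\supseteq\cdots$ be classes on a finite alphabet $A$. If all the groups $L(C_k)$ are equal, then the chain is eventually constant.
\end{theorem}

\begin{proof}
We use induction on $|A|$, the case $|A|=1$ being trivial. The set of congruences of $C_k$ grows with $k$, so we may assume that it is constant. It contains the full relation $A^2$, and hence a minimal congruence $\beta$. The classes $C_k/\beta$ form a descending chain on a smaller alphabet, and the groups $L(C_k/\beta)$ are equal. By induction, we may assume that $C_k/\beta$ is constant. The chain is now standard, and Lemma~\ref{lem:rigid} or Lemma~\ref{lem:expanding} applies.
\qed
\end{proof}

\begin{theorem}\label{thm:law}
Let $A$ be a finite alphabet. Every class on $A$ is the set of all gates that obey a single conservation law with values in a finitely presented commutative monoid. In particular, there are only countably many classes on $A$.
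\end{theorem}

\begin{proof}
By Lemma~\ref{lem:approx} and Theorem~\ref{thm:chain}, every class $C$ equals $C^{(k)}$ for some $k$. The monoid of the corresponding law is a quotient of the free commutative monoid on $A^k$. By R\'edei's theorem it is given by finitely many relations. The number $k$ and these relations determine $C$.
\qed
\end{proof}

For $|A|\ge2$ the number of classes is infinite, as one can conserve the count of a letter modulo any integer.

\begin{corollary}
For every fixed class $C$, membership of a gate in $C$ can be decided in time polynomial in the size of its truth table.
\end{corollary}

\begin{proof}
Let $C=C^{(k)}$. For $f\in B_n(A)$ we test $f\circ s\sim_C s$ for each of the $(q^n)^k$ states $s$ with $n$ signals on $k$ points. The finitely many defining relations preserve the number of signals. So each test is a search in a graph with at most $(n+1)^{q^k}$ vertices.
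\qed
\end{proof}

The ancilla rule cannot be dropped. It cannot even be weakened to the rule for borrowed bits, which says that $f\oplus\id\in C$ implies $f\in C$.

\bigskip\noindent
{\bf Example.}
Let $f\in B_n(\{0,1\})$ preserve the Hamming weight. Let $\varepsilon_j\in\Z_2$ be its parity on the words of weight $j$, so that $(\varepsilon_j)_j$ is its parity sequence \cite{bks,xu}. Put
\[ \chi(f)=(1+t)^{-n}\sum_j\varepsilon_jt^j\in\Z_2(t). \]
Then $\chi$ is additive under composition and $\chi(f\oplus\id)=\chi(f)$, so $\chi$ is also additive under $\oplus$. Exchanging two words of weight one and length $n\ge2$ gives the value $t(1+t)^{-n}$. These values are linearly independent, and $n=2$ is the wire swap. For $I\subseteq\{3,4,\dots\}$, take all $f$ with $\chi(f)$ in the span of the values for $n\in I\cup\{2\}$. This gives continuum many sets of gates that contain the wire permutations and are closed under composition, $\oplus$ and borrowed bits.
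\hfill$\triangle$

\section{Universal gate sets}

A gate set is \emph{universal} if the only class that contains it is the class of all gates. Applying Section~\ref{sec:copy} to the full relation on $A$ gives the following criterion.

\begin{theorem}\label{thm:universal}
Let $|A|\ge2$. A set $P$ of gates on $A$ is universal if and only if none of the following holds.
\begin{enumerate}
\item[(i)] The gates of $P$ preserve an equivalence relation on $A$, other than equality and $A^2$, applied in every position.
\item[(ii)] The gates of $P$ are automorphisms of the Cartesian powers of one connected graph on $A$.
\item[(iii)] The gates of $P$ are affine for one abelian group structure on $A$.
\item[(iv)] There are a prime $p$ and a nonconstant map $w:A\to\Z_p$ such that, for each $f\in P$, the difference $\sum_i w(f_i(z))-\sum_i w(z_i)$ does not depend on $z$.
\end{enumerate}
\end{theorem}

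\begin{proof}
For a fixed relation, graph, group or weight, each condition defines a class. In (i) the class misses a permutation of $A$. In (ii) and (iii) it has only $2^{O(n^2)}$ gates of arity $n$, where for (ii) we use the action on half-spaces. In (iv) it misses the exchange of two words of length two with different weights. So none of these classes contains all gates.

Suppose that all four conditions fail, and let $C$ be the smallest class containing $P$. As (i) fails, $\beta=A^2$ is a minimal congruence of $C$. As (ii) fails, it is expanding by Lemma~\ref{lem:graph}. All signals are flat.

We first show that every signal on $\{0,1\}^2$ is a rectangle. Otherwise $11$ is not free in $R$, so $R$ is the graph of an operation $r_{11}=m(r_{00},r_{01},r_{10})$, and $m$ commutes with all gates of $C$. Fix $o\in A$ and put $b+c=m(o,b,c)$. This operation has neutral element $o$. It is commutative and cancellative because $R$ is invariant under the symmetries of the square.

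Consider the closure of the signals on $\{0,1\}^3$ that depend on one coordinate. By Lemma~\ref{lem:free}, for any $b,c,d$ it has a member with values $o,b,c,d$ at $000,100,010,001$. Precompose this member with any map $\{0,1\}^2\to\{0,1\}^3$ whose coordinates each depend on at most one variable. The result is a rectangle. So the values at $110,101,011$ are $b+c$, $b+d$, $c+d$. The maps $(\varepsilon,\varepsilon,\eta)$, $(\varepsilon,\eta,\eta)$ and $(1,\varepsilon,\eta)$ then give three expressions for the value at $111$:
\[ (b+c)+d=b+(c+d)=m(b,b+c,b+d). \]
Thus $(A,+)$ is an abelian group and $m(a,b,c)=b+c-a$. Gates that commute with $m$ are affine, so (iii) holds, a contradiction.

Let $0,1$ be distinct letters. Since $(0,0,0,1)$ is a rectangle, Corollary~\ref{cor:convert} gives a binary operation $*$ on $A$, composed of gate components and constants, with $0*0=0*1=1*0=0$ and $1*1=1$. Every closed set is closed under applying $*$ pointwise.

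We next show that $F_n$ contains all signals on $A^n$. Otherwise let $Z\subseteq A^n$ be minimal with $F_n|_Z\neq A^Z$. By Lemma~\ref{lem:free}, no point is free in $F_n|_Z$. The constants and the $e_i$ belong to $F_n$, which rules out $|Z|\le2$. Choose distinct $x,y_1,y_2\in Z$. By minimality there are $\varphi_1,\varphi_2\in F_n|_Z$ such that $\varphi_i(x)=1$ and $\varphi_i=0$ outside $\{x,y_i\}$. The signal $\varphi_1*0$ is $0$ outside $y_1$, and so it is $0$ everywhere because $y_1$ is not free. Likewise $0*\varphi_2=0$. Then $\varphi_1*\varphi_2$ is $1$ at $x$ and $0$ elsewhere. So $x$ is free, a contradiction.

Finally, fix any point $x\in A^n$ and work in $K(F_n)$. Applying (\ref{eq:rect}) to the rectangle $(o,o,o,b)$ shows that $w_x(b)=\varphi[b]-\varphi[o]$ does not depend on $\varphi$. By (\ref{eq:shift}), each $g\in C$ changes $\sum_i w_x(z_i)$ by an amount independent of $z$. If $w_x$ is not zero, the group generated by its values maps onto some $\Z_p$. Since $w_x(o)=0$, this gives (iv). So $w_x=0$ for all $x$, which means that all signals are equal in $K(F_n)$. Every $f\in B_n(A)$ is then equal to $e$ in $Q^{A^n}(C)$, and $f\in C$ by the Cancellation Lemma.
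\qed
\end{proof}

\section{Conclusion}

We have shown that the Yanov--Muchnik phenomenon has no counterpart for reversible gates with ancillas, which answers the question of \cite{ags,gu}. Classes need not be finitely generated, but each is defined by one finitely presented conservation law. The laws of order one are the only source of infinite descending chains, and four kinds of invariants account for all failures of universality.

Our use of Higman's lemma is not effective. We do not know how to compute the order of a defining law from a finite set of generators, so the membership algorithm is not uniform in the class. Nor does the proof bound the number of ancillas needed to build a gate. It would be of interest to obtain such bounds, and to work out the lattice on three letters explicitly now that it is known to be countable.

\end{document}
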